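# Heegard-Berger and Cascade Source Coding: Exactly When Common Reconstruction Makes Them Solvable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Common Reconstruction (CR) constraint requires the encoder to reproduce the estimates formed by decoders with side information. It has led to single-letter solutions of some multiterminal problems that are otherwise open. Ahmadi, Tandon, Simeone and Poor asked for which models this happens. This paper answers the question for their three models: the Heegard-Berger (HB) problem, its variant with cooperating decoders, and the cascade problem. Each is considered under either order of degradedness and under none, with and without CR.

Every resulting problem either has one of the known single-letter solutions or is unsolvable: no algorithm approximates its minimum sum-rate within any fixed number of bits. In exactly two cases CR turns an unsolvable problem into a single-letter one. These are the cooperative and cascade problems in which the forwarding decoder has the better side information. In the cases whose CR version was open, CR does not help. In particular, the cascade problem with CR is unsolvable even for physically degraded side information, when the final node has the better observation. All the negative results follow from one information inequality, which is derived from the undecidability of subgroup tests.

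## I. Introduction

A decoder that observes a sequence $Y^n$ correlated with a memoryless source $X^n$ can use it both to resolve a bin index and to refine its estimate. Wyner and Ziv [2] showed that the resulting rate-distortion function is

$$R^{WZ}(D)=\min I(X;U|Y),$$

where the minimum is over $p(u|x)$ and estimators $\hat{x}(u,y)$ that meet the distortion constraint. The alphabet of $U$ can be bounded, so the formula can be evaluated. Once a second decoder is added, such formulas are known only in special cases.

### A. Heegard-Berger and Cascade Source Coding Problems

In the HB problem, one message is broadcast to two decoders with side information $Y_1^n$ and $Y_2^n$. It was solved for degraded side information in [3], [4], and for certain product and conditionally less noisy sources in [9], [10]. In its cooperative variant, Decoder 1 can also send a message to Decoder 2. In the cascade problem, this second message is the only one that Decoder 2 receives.

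The cascade problem has been solved for some Gaussian sources [6], and for degraded side information when the encoder also knows $Y_1^n$ [7]. The related problem of side-information scalable coding is studied in [8].

### B. Common Reconstruction Constraint

Steinberg [5] required the encoder to reproduce the decoder's estimate. The rate then becomes $\min I(X;\hat X|Y)$, with no auxiliary variable. Ahmadi, Tandon, Simeone and Poor [1] brought this constraint to the three models above. Under the Markov condition $X-Y_1-Y_2$, they obtained the regions

$$R_1\ge I(X;\hat X_1\hat X_2|Y_1),\qquad R_1+R_2\ge I(X;\hat X_2|Y_2)+I(X;\hat X_1|Y_1\hat X_2)$$

for cooperating decoders, and

$$R_1\ge I(X;\hat X_1\hat X_2|Y_1),\qquad R_2\ge I(X;\hat X_2|Y_2)$$

for the cascade. Both problems remained open without CR. For the cascade with $X-Y_2-Y_1$, they obtained only bounds, even with CR. They closed by asking which models CR makes solvable, and named the HB and cascade problems without degradedness among the candidates.

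### C. Main Contributions

We classify all three models (Theorem 1). The word "unsolvable" is made precise in Definition 2.

- The HB problem with CR is unsolvable without degradedness, whether or not the decoders cooperate (Sec. IV).
- The cooperative and cascade problems under $X-Y_1-Y_2$ are unsolvable without CR (Secs. V and VI-A). Thus the two regions displayed above have no counterpart in the conventional formulation.
- The cascade problem with CR is unsolvable under $X-Y_2-Y_1$ (Sec. VI-B).

The second item shows that hardness of a conventional problem does not imply hardness of its CR version.

Undecidability is known for network coding [14] and for the closure of the entropy region [15]. Those results concern exact feasibility with an unbounded number of variables. Here there are three nodes, and even approximation is impossible. Recent counterexamples show that particular inner bounds for broadcasting [17] and for multiple descriptions [18] are not tight. Our results exclude every formula with bounded auxiliary alphabets. They do not conflict with the first-order characterizations of [16], which have no such bounds.

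The one deep result that we import is the theorem of Bowen, Chapman, Lubotzky and Vidick [11], [12], which builds on $\mathrm{MIP}^*=\mathrm{RE}$ [13]. We also use Csiszár's telescoping identity [19], an entropy curve in the spirit of the area theorem [20], and a Fourier argument [22] related to the testing of AND functions [21].

*Notation:* Logarithms are in base 2, and $[1,K]=\{1,\dots,K\}$. Braces $\{x,y\}$ around two symbols denote a multiset. In statements about blocks of $n$ letters, we omit the superscript $n$.

## II. System Models and Classification

### A. System Model

An *instance* consists of a rational pmf $p(x,y_1,y_2)$ on finite alphabets, finite reconstruction alphabets, and rational distortion metrics $d_j(x,\hat x_j)$ and levels $D_j$. The triples $(X_i,Y_{1i},Y_{2i})$ are i.i.d.

**Definition 1.** The encoder maps $X^n$ to a message $J_1$ of rate $R_1$, and Decoder 1 computes $\hat X_1^n$ from $(J_1,Y_1^n)$.

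- In the HB model, $R_2=0$ and Decoder 2 computes $\hat X_2^n$ from $(J_1,Y_2^n)$.
- In the cooperative model, Decoder 1 maps $(J_1,Y_1^n)$ to a message $J_2$ of rate $R_2$, and Decoder 2 uses $(J_1,J_2,Y_2^n)$.
- The cascade model is the same, except that Decoder 2 uses only $(J_2,Y_2^n)$.

A rate pair is achievable if, for every $\epsilon>0$ and all large $n$, some code has expected per-letter distortions at most $D_j+\epsilon$. Under CR, each $\hat X_j^n$ must also equal a function of $X^n$ with probability at least $1-\epsilon$. The *sum-rate* of an instance is the infimum of $R_1+R_2$ over achievable pairs.

### B. Classification

A *problem* is a model, a Markov condition or none, and a choice of whether to impose CR.

**Definition 2.** A *computable converse* for a problem is an algorithm that, given an instance, lists rational lower bounds on its sum-rate. It is $\Delta$-accurate if, on every instance, the supremum of the list is within $\Delta$ bits of the sum-rate. The problem is *unsolvable* if there is no $\Delta$-accurate computable converse for any finite $\Delta$.

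*Remark 1.* Consider a single-letter or fixed-blocklength formula with computable cardinality bounds. It imposes finitely many non-strict inequalities between computable continuous functions on a compact set of pmfs. If these are infeasible with $R_1+R_2\le r$, a fine enough subdivision of that set certifies the fact. So the formula yields a computable converse, as does any algorithm that approximates the sum-rate. For an unsolvable problem, every inner or outer bound of this form is therefore loose by arbitrarily many bits on some instances.

**Theorem 1.** *The problems are classified as follows. Each entry reads "with CR / without CR".*

| Model | $X-Y_1-Y_2$ | $X-Y_2-Y_1$ | No condition |
|---|---|---|---|
| HB | single-letter / single-letter | single-letter / single-letter | unsolvable / unsolvable |
| Cooperative | **single-letter / unsolvable** | single-letter / single-letter | unsolvable / unsolvable |
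| Cascade | **single-letter / unsolvable** | unsolvable / unsolvable | unsolvable / unsolvable |

The single-letter entries are due to [3] and to [1, Secs. II-B, III and IV-B]. The remaining entries follow from Propositions 2–5, since a problem with no Markov condition includes the degraded instances.

## III. A Family of Sources

### A. Subgroup Tests

Fix a finite set of generators. Let $\mathcal W$ be the set of reduced words of length at most $r\ge1$ in the free group on them, and let $e$ be the empty word. A permutation of $[1,\ell]$ for each generator defines an action $v\mapsto vw$. Write $\mathrm{Fix}(v)=\{w\in\mathcal W:vw=v\}$.

**Theorem 2** ([11], [12]). *There is an algorithm that maps a Turing machine to a set of generators, a radius $r$ and a family $\mathcal F$ of subsets of $\mathcal W$, with the following properties.*

1. *If the machine halts, some finite action has $\mathrm{Fix}(v)\in\mathcal F$ for every $v$.*
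2. *Otherwise, there is $\lambda>0$ such that every finite action has $\mathrm{Fix}(v)\notin\mathcal F$ for at least a fraction $\lambda$ of the points.*

In the language of [11], the machine is mapped to a subgroup test that either has a perfect finitely described strategy or has sofic value below one. To obtain the form above, let $\mathcal W$ contain all words in the challenges, and let $\mathcal F$ consist of the subsets that pass every challenge.

We discard members of $\mathcal F$ that omit $e$. We may assume $\mathcal F\neq\emptyset$, since otherwise the machine evidently does not halt.

### B. Construction

Each source letter has two *ends*, $+$ and $-$. It carries four independent *labels* $\Lambda=(N^+,N^-,P^+,P^-)$, uniform on $[1,K]$.

The test determines *gadgets* $g=1,\dots,\bar g$, listed in the order below. A *port* is a gadget together with an end. Each port has an *own label* and a *slot*.

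1. A *separator* $(w,i)$ for each $w\in\mathcal W\setminus\{e\}$ and $i\in\{1,2,3\}$. Its own labels are $P^\pm$ and its slots are $u^\pm_{w,i}$.
2. A *link* for each generator $a$. Its own labels are $N^\pm$ and its slots are $u_a^\pm$.
3. A *carrier* $(a,w)$ for each generator $a$ and word $w$ with $w,aw\in\mathcal W$. It shares the own labels and slots of link $a$. It also has a *passenger*, which is the pointer $t(w)$ at end $+$ and the pointer $t(aw)$ at end $-$.

An *assignment* $\alpha$ gives values in $[1,K]$ to the labels, the slots and the pointers $t(w)$, $w\in\mathcal W$. It is *legal* if, for some $F\in\mathcal F$,

$$t(w)=P^+\ \ (w\in F),\qquad t(w)\in\{u^+_{w,1},u^+_{w,2},u^+_{w,3}\}\ \ (w\notin F).\tag{1}$$

Every label tuple has a legal assignment: set all slots and pointers to $P^+$. The *state* of port $k$ is

$$s_k=(\{\text{own label},\text{slot}\},\text{passenger}),$$

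with a constant passenger for separators and links. There are at most $K^3$ states.

The parameters are powers of two $K$ and $Q_g$, rationals $p_g\in(0,1/2]$, an integer $L$, and functions $h_g$ that map a state and a two-element multiset of $\mathbb Z_{Q_g}$ to $\mathbb Z_{Q_g}$.

Each port $k$ of gadget $g$ carries independent variables $C_k,Z_k$, uniform on $\mathbb Z_{Q_g}$, and $T_k\sim\mathrm{Ber}(p_g)$. Let $\tilde C_k$ be an erasure if $T_k=1$ and equal $C_k$ otherwise. Given *companions* $V_k\in\mathbb Z_{Q_g}$, a *record* is a pair $\varphi=(\alpha,A)$ with $\alpha$ legal and

$$A_k=h_g(s_k,\{C_k,V_k\}).\tag{2}$$

Let $\Phi(C,V)$ be the set of these records, with arbitrary labels. Its size $\nu$ is the number of legal assignments. Write $\Lambda(\varphi)$ for the labels of a record. A pair $\psi=(\varphi,O)$ is *valid* if $\varphi\in\Phi(C,Z-O)$. Finally, define

$$R_Z=2\sum_g\log Q_g,\qquad R_\Lambda=4\log K,\qquad R^\star=\sum_g(2p_g-p_g^2)\log Q_g.$$

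### C. An Information Inequality

Two ports produce the same value in (2) if they agree on both arguments. The next result says that every port can be paired in this way when the machine halts. Otherwise, no method comes close to the rate that such pairing achieves.

**Proposition 1.** *(i) Suppose that the machine halts. For any parameters, there is a block length $\ell$ with legal assignments, determined by $\Lambda^\ell$ and having labels $\Lambda^\ell$, and companions determined by $C^\ell$, such that*

$$H(A^\ell|\Lambda^\ell,\tilde C^\ell)\le \ell R^\star.$$

*(ii) Suppose that it does not halt. There are probabilities $p_g$ and positive integers $\gamma_g$ such that the following holds for all $b,\Delta$ and all large $q$, with $\log Q_g=\gamma_gq$, $\log K=q^3$ and suitable $h_g$.*

*On a block of any length $n$, let $\varphi=(\alpha,A)$ be random records in $\Phi(C,V)$ with labels $\Lambda$. Let $G,W$ be finite random variables such that:*

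- *$G$ determines $C$, and $(G,W,T)$ determines $V$;*
- *$T$ is independent of $(G,\alpha)$;*
- *$I(G;\Lambda)\le bnq$ and $H(W|G,T)\le bnq$.*

*Then*

$$I(W;C|\tilde C)+I(\varphi;G|W,\tilde C)\ge n(R^\star+\Delta).\tag{3}$$

Part (ii) is proved in Appendix A. For part (i), take the action on $[1,\ell]$ from Theorem 2, and match the ports of each gadget as follows.

- In link $a$ and its carriers, match $(v,-)$ with $(va,+)$.
- For the separators of $w$, the edges $\{v,vw\}$ with $vw\ne v$ form a graph of maximum degree two. Color its edges properly with three colors. In separator $(w,i)$, match $(v,\pm)$ with $(vw,\pm)$ along each edge of color $i$. At all other points, match $(v,+)$ with $(v,-)$.

Let each slot hold the own label of the matched port, and let $V_k$ be the symbol $C$ of that port. Set $t_v(w)=P^+_{vw}$. Then (1) holds at $v$ with $F=\mathrm{Fix}(v)$.

Matched ports have equal states and equal multisets $\{C_k,V_k\}$, so they share one value of $A$. This value is determined by $(\Lambda^\ell,\tilde C^\ell)$ unless one of the two ports is erased, which has probability $2p_g-p_g^2$. Each gadget has $\ell$ pairs, and part (i) follows.

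We will also use part (ii) in the following form.

**Corollary 1.** *In case (ii), let $\psi$ be valid at every position, with labels $\Lambda$. Let $M=(M_0,M_1)$, where $T$ is independent of $(C,Z,M_0,\psi)$, $I(C,Z,M_0;\Lambda)\le bnq$ and $H(M_1)\le bnq$. For large $q$,*

$$I(M,\psi;C,Z|\tilde C)+H(Z|M,C)\ge n(R_Z+R^\star+\Delta).\tag{4}$$

*Proof.* Apply (3), with a larger $b$, to $G=(C,Z,M_0)$, $W=(M,O)$ and $V=Z-O$. The first term of (4) equals

$$I(W;C|\tilde C)+I(W;Z|C,T)+I(\varphi;G|W,\tilde C),$$

and $I(W;Z|C,T)\ge nR_Z-H(Z|M,C)$. ∎

### D. From a Gap to Unsolvability

Each of the following sections defines instances and a rational benchmark $S^\star$ from the machine and the parameters. We say that these instances *have a gap* if:

- when the machine halts, the sum-rate is at most $S^\star$ for all parameters;
- otherwise, for every $\Delta$, some parameters give a sum-rate of at least $S^\star+\Delta$.

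A gap implies unsolvability. Indeed, run an accurate computable converse in parallel on all choices of the parameters, including the functions $h_g$. It lists a number above the corresponding $S^\star$ if and only if the machine does not halt. The non-halting machines would then be recursively enumerable, which is false.

In all instances, $D_1=D_2=0$, and the distortion is 0 when a decoder's output meets a stated *demand* and 1 otherwise. Each letter also includes one or two independent *tables* of independent uniform $L$-bit entries. Table $B$ is indexed by the possible values of $\psi$, or of $\varphi$ in Sec. VI-A. Table $B'$ is indexed by label tuples.

## IV. Heegard-Berger Problem with Common Reconstruction

Let

$$X=(C,Z,\Lambda,B),\qquad Y_1=C,\qquad Y_2=(\tilde C,\Lambda).$$

Decoder 1 demands $Z$. Decoder 2 demands $(\psi,B[\psi])$ for some valid $\psi$ with labels $\Lambda$.

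**Proposition 2.** *These instances have a gap at $S^\star=R_Z+R^\star+L$ in both the HB and the cooperative model, with or without CR.*

The converse is proved in Appendix D. For achievability, apply Proposition 1(i) to consecutive blocks of $\ell$ letters. The encoder sends $O=Z-V$, a Slepian-Wolf bin index [23] of $A$ at any rate above $R^\star$, and $B[\psi]$.

Decoder 1 computes $V$ from $C$ and recovers $Z=O+V$. Decoder 2 computes $\alpha$ from $\Lambda$ and decodes $A$. With high probability, both outputs equal functions of the source, so CR holds.

## V. Heegard-Berger Problem with Cooperative Decoders

We now hide the labels from the encoder and give them to both decoders:

$$X=(C,Z,B,B'),\qquad Y_1=(C,\Lambda,B'[\Lambda],B),\qquad Y_2=(\tilde C,\Lambda,B'[\Lambda]).$$

Then $X-Y_1-Y_2$ holds. Decoder 1 demands $Z$. Decoder 2 demands $(\psi,B[\psi],B'[\Lambda(\varphi)])$ for some valid $\psi=(\varphi,O)$.

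**Proposition 3.** *These instances have a gap at $S^\star=R_Z+R^\star+L$ in the cooperative model without CR.*

The converse is proved in Appendix D. For achievability, the encoder broadcasts $O$. Decoder 1 recovers $Z$, forms $\varphi$ with the true labels, and sends a bin index of $A$ together with $B[\psi]$.

*Remark 2.* The distortion metric cannot check the true labels, because they are not part of $X$. Table $B'$ enforces them instead: any other labels cost $L$ more bits. The output then depends on data that the encoder lacks, which is exactly what CR forbids.

## VI. Cascade Source Coding

### A. The Case $X-Y_1-Y_2$

Let

$$X=(C,B,B'),\qquad Y_1=(C,\Lambda,B'[\Lambda]),\qquad Y_2=(\tilde C,\Lambda,B'[\Lambda]).$$

Decoder 1 demands some tuple $V$ of companions, together with the $\nu$ entries of $B$ indexed by $\Phi(C,V)$. Decoder 2 demands $(\varphi,B[\varphi],B'[\Lambda(\varphi)])$ for some pair $\varphi=(\alpha,A)$ with $\alpha$ legal.

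**Proposition 4.** *These instances have a gap at $S^\star=(\nu+1)L+R^\star$ in the cascade model without CR.*

The converse is proved in Appendix D. For achievability, the encoder and Decoder 1 both compute $V$ from $C$, and the encoder sends the $\nu$ entries. Decoder 1 forms $\varphi$ with the true labels, and sends a bin index of $A$ together with $B[\varphi]$.

### B. The Case $X-Y_2-Y_1$

Let

$$X=(C,Z,\Lambda,B),\qquad Y_1=\tilde C,\qquad Y_2=C.$$

Decoder 1 demands $(\psi,B[\psi])$ for some valid $\psi$ with labels $\Lambda$. Decoder 2 demands $Z$.

**Proposition 5.** *These instances have a gap at $S^\star=2R_Z+R_\Lambda+R^\star+L$ in the cascade model, with or without CR.*

The converse is proved in Appendix D. For achievability, the encoder sends $O$, $\Lambda$, a bin index of $A$, and $B[\psi]$. Decoder 1 forwards $O$. As in Sec. IV, CR holds.

*Remark 3.* The inner and outer bounds of [1, Sec. IV-C] therefore cannot be completed to a single-letter solution. This is so even though $Y_2$ here is a function of the source and $Y_1$ is an erased version of $Y_2$.

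## VII. Concluding Remarks

For the three models of [1], the effect of CR is now determined. It enables a solution exactly when one decoder forwards information to another whose side information is degraded with respect to its own. In the other open cases, the obstacle remains under CR.

The hard instances have very large alphabets, so nothing is claimed about particular binary or Gaussian sources. The one-helper problem with CR, which is also mentioned in [1], is not settled here.

## Appendix A: Proof of Proposition 1(ii)

The proof rests on two lemmas. The first says that (2) is compressible only when the state can be guessed.

**Lemma 1.** *Fix $\gamma$, and let $Q=2^{\gamma q}$ and $K=2^{q^3}$. For large $q$, there is a function $h$ with the following property. For any random state $s$ and random $C,V\in\mathbb Z_Q$, put $\bar C=\{C,V\}$. There is a set $\mathcal L$ of at most $Q^3$ states, depending only on the law of $\bar C$, such that*

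$$H(C)-I(s,h(s,\bar C);\bar C)\le \Pr[s\in\mathcal L]\log Q+O(\log q).$$

The second says that states are guessed most often when they come in pairs. Let $\Omega$ be a set of $m$ ports with i.i.d. uniform labels $N_k\in[1,K]$, where $K=2^{q^3}$. Let $s_k=(\bar s_k,z_k)$ be random states with $N_k\in\bar s_k$, and let $\Xi$ be any finite random variable.

A set $\mathcal I\not\ni k$ *reveals* $k$ if $p(s_k|\Xi,s_{\mathcal I})\ge2^{-q^2}$ at the realized values. Let $T_u$ contain each port independently with probability $u$, independently of everything else. Define

$$\kappa(u)=\frac1m\sum_k\Pr[T_u\setminus\{k\}\text{ reveals }k],\qquad \beta(p)=\int_0^p(\kappa(u)-u)\,du,\qquad c=\frac{I(\Xi,z_\Omega;N_\Omega)}{m\log K}.$$

**Lemma 2.** *For $0<p\le1/2$, we have $\beta(p)\le4c+O(1/q)$. Moreover, for each such $p$ and each $\epsilon>0$, there is $\delta\in(0,1]$ such that $q\ge1/\delta$, $c\le\delta$ and $\beta(p)\ge-\delta$ imply the following.*

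*(a) $H(\bar s_\Omega|N_\Omega,\Xi,z_\Omega)\le\epsilon m\log K$.*

*(b) There is independent auxiliary randomness $\mathbf T$, which determines a set $\mathcal I$ with $\mathrm E|\mathcal I|\le\epsilon m$. There are lists $\mathcal L_{jk}$, $j\neq k$, each determined by $(\Xi,\mathbf T,s_{\mathcal I},s_j)$, such that*

$$\mathrm E\sum_{j\ne k}|\mathcal L_{jk}|\le mK^\epsilon,\qquad \mathrm E\,\#\Big\{k:s_k\notin\bigcup_j\mathcal L_{jk}\Big\}\le\epsilon m.$$

The lemmas are proved in Appendices B and C.

**Step 1: Parameters.** Let $\epsilon\le1/2$ be a small constant, to be fixed in Step 5 as a function of the test and $\lambda$. For $g=\bar g,\dots,1$ in turn:

- choose a rational $p_g\le\epsilon$, with $p_g\le1/(32\bar g\gamma_{g+1})$ if $g<\bar g$;
- take $\delta_g$ from Lemma 2, with both $p$ and $\epsilon$ equal to $p_g$;
- choose an integer $\gamma_g\ge(\bar g+\sum_{g'>g}\gamma_{g'})/\delta_g$.

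Take $h_g$ from Lemma 1. Suppose that (3) fails for arbitrarily large $q$. Since $H(C|\tilde C)=2n\sum_gp_g\log Q_g$, this means that

$$\Gamma:=H(C|W,\tilde C)-I(\varphi;G|W,\tilde C)>n\Big(\sum_gp_g^2\log Q_g-\Delta\Big).\tag{5}$$

All estimates below are uniform in $n$.

**Step 2: An upper bound on $\Gamma$.** Write $T_k=\mathbf 1\{\theta_k\le p_g\}$, where the $\theta_k$ are i.i.d. uniform on $[0,1]$ and $\theta$ is conditionally independent of everything else given $T$. Order the erased ports by gadget, and within a gadget by $\theta_k$. In this step we condition on $\theta$, sum over erased ports only, and then average over $\theta$.

Put $\chi_k=(s_k,A_k)$, $\bar C_k=\{C_k,V_k\}$ and $U_k=(W,\tilde C,\chi_{<k},C_{>k})$. Telescoping $H(\chi_{\le k},C_{>k}|W,\tilde C)$ gives

$$\sum_k\big[H(C_k|U_k)-H(\chi_k|U_k)\big]=H(C|W,\tilde C)-H(\chi|W,\tilde C).$$

The pair $(U_k,\bar C_k)$ is determined by $(W,G,\chi_{<k})$. Hence

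$$\sum_kH(\chi_k|U_k,\bar C_k)\ge H(\chi|W,G).$$

Add these two relations and note that $\chi$ is a function of $\varphi$. Lemma 1, applied conditionally on $U_k$, then gives

$$\Gamma\le\sum_k\big[H(C_k|U_k)-I(\chi_k;\bar C_k|U_k)\big]\le\sum_k\Pr[s_k\in\mathcal L_k]\log Q_{g(k)}+O(n\log q).\tag{6}$$

Here $\mathcal L_k$ is determined by $(W,G,s_{<k})$.

Let $\mathcal E_k$ be the event that $s_k\in\mathcal L_k$ and $p(s_k|G,s_{<k})<2^{-q^2}$. If $W$ and $s_k$ were conditionally independent given $(G,s_{<k})$, its probability would be at most $Q_{g(k)}^32^{-q^2}$. Data processing for relative entropy therefore gives

$$\Pr[\mathcal E_k]\le\frac{I(W;s_k|G,s_{<k})+1}{q^2-O(q)}.$$

By the chain rule, the mutual informations sum to at most $H(W|G,T)\le bnq$ on average. So the events $\mathcal E_k$ contribute only $O(n)$ to (6).

For gadget $g$, use the setting of Lemma 2 with its $m=2n$ ports. Let $\Xi_g$ consist of $G$, the erased ports of earlier gadgets, and their states. Given $\theta_k=u\le p_g$, the earlier ports of gadget $g$ are distributed as $T_u\setminus\{k\}$, independently of $(\Xi_g,\alpha)$. Thus

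$$\Gamma\le2nq\sum_g\gamma_g\int_0^{p_g}\kappa_g(u)\,du+O(n\log q).$$

Comparing this with (5), and writing $\beta_g=\beta_g(p_g)$, we obtain

$$\sum_g\gamma_g\beta_g\ge-o(1).\tag{7}$$

**Step 3: Lemma 2 applies to every gadget.** Suppose that conclusions (a) and (b) hold for all gadgets before $g$. We claim that

$$c_g\le4\sum_{g'<g}p_{g'}+o(1).$$

The states in $\Xi_g$ contribute at most $3\sum_{g'<g}p_{g'}$, and $G$ contributes $o(1)$ because $I(G;\Lambda)\le bnq$. For a carrier we must also account for the passengers. By (1), they are determined by the labels $P$, the separator slots and $O(n)$ bits. By (a), those slots have entropy at most $\sum_{g'<g}p_{g'}m\log K$ given $(P,\Xi_g)$. Finally, $I(G,P;N)\le I(G;\Lambda)$. This proves the claim.

By Step 1, it follows that $c_g\le1/(8\gamma_g)+o(1)$. For large $q$, we thus have $c_g\le\delta_g$, and $\gamma_g\beta_g\le1$ by the first part of Lemma 2. The same bounds hold for earlier gadgets, while $\beta_{g'}\le1$ for later ones. Now (7) gives

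$$\gamma_g\beta_g\ge-g-\sum_{g'>g}\gamma_{g'}\ge-\gamma_g\delta_g.$$

So (a) and (b) hold for $g$, and by induction for every gadget.

**Step 4: A counting bound.** Identify the ports of each gadget with $[1,n]\times\{+,-\}$. Let $f_g(k)\ne k$ be a port $j$ with $s_k\in\mathcal L_{jk}$. If there is none, call $k$ *exceptional* and choose any $f_g(k)\neq k$.

The labels $N$ and the link slots form the *$N$-family* of variables. The labels $P$, the separator slots and the pointers form the *$P$-family*. Given a set of known variables, one *round* adds:

- every variable equal to a known variable at the same position;
- the variables of port $k$ in gadget $g$, whenever those of port $f_g(k)$ in that gadget are all known.

Fix one family and a number of rounds depending only on the test. Start from all variables of the other family and from any random set $\mathcal A$ of variables of the fixed family. Let $\mathcal K$ be the set of labels of the fixed family that are known at the end. Then, for large $q$,

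$$\mathrm E|\mathcal K|\le\mathrm E|\mathcal A|+O(\epsilon n).\tag{8}$$

Here and in Step 5, implied constants depend only on the test.

To prove (8), let $\Theta$ consist of the following data.

1. The variables $G$, $T$, all $\mathbf T_g$, and the labels of the other family. Their information about the fixed labels is at most $bnq=o(n\log K)$.
2. The states of all erased and exceptional ports, and of the ports in the sets $\mathcal I_g$. These cost $O(\epsilon n\log K)$ bits, plus $O(n)$ bits for the locations.
3. The remaining variables of the other family. By (a) and (1), these cost a further $O(\epsilon n\log K)+O(n)$ bits.
4. The set $\mathcal A$ and its values. These cost $\mathrm E|\mathcal A|\log K+O(n)$ bits.
5. For each round, which variables are added and by which rule. For each newly decoded nonexceptional port $k$, we also give its index in the union of $\mathcal L_{jk}$ over the known ports $j$, and one bit to distinguish its label from its slot. By (b) and Jensen's inequality, these cost $O(\epsilon n\log K)+O(n)$ bits.

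Then $\Theta$ determines $\mathcal K$ and its values. Its information about the fixed labels is therefore at least $\mathrm E|\mathcal K|\log K$, which proves (8).

**Step 5: Extracting an action.** Say that a property holds for *most* ports or positions if the expected number of failures is $O(\sqrt\epsilon\,n)$.

Let $g$ be a separator or a link. Let $g'$ be either $g$ or a carrier of $g$. Start from the labels and slots of an independent random set of ports of density $\tau=\sqrt\epsilon$. The own label of $k$ becomes known if this set meets

$$\mathcal N(k)=\{k,\ f_g(k),\ f_g(f_g(k)),\ f_{g'}(k)\}.$$

Since $|\mathcal N(k)|\ge2$, inequality (8) gives

$$(2\tau-\tau^2)m+\tau(1-\tau)^2\,\mathrm E\,\#\{k:|\mathcal N(k)|\ge3\}\le2\tau m+O(\epsilon n).$$

Thus, for most $k$,

$$f_g(f_g(k))=k,\qquad f_{g'}(k)=f_g(k).\tag{9}$$

Next consider the $P$-family. Let $\mathcal D$ be the set of ports $k$ whose label $P_k$ can be derived, within the allowed rounds, from a single label $P_j$ with $j\ne k$. Start from an independent random half of the labels. Then (8) gives $m/2+\mathrm E|\mathcal D|/4\le m/2+O(\epsilon n)$, so

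$$\mathrm E|\mathcal D|=O(\epsilon n).\tag{10}$$

In carrier $(a,e)$, the passenger at end $+$ is $t(e)=P^+$. If $f_{(a,e)}$ maps a $+$ port $k$ to a $+$ port, then $k\in\mathcal D$. By (9) and (10), the map $f_a$ of link $a$ therefore pairs most $+$ ports with $-$ ports.

Extend this partial bijection to a permutation $v\mapsto va$ of $[1,n]$. For most $v$, the maps of link $a$ and of all its carriers exchange $(v,-)$ and $(va,+)$. At such $v$, the pointers $t_v(aw)$ and $t_{va}(w)$ can each be derived from the other in one round.

These permutations define an action of the free group. They preserve cardinality, so for most $v$ the preceding property holds throughout the ball of radius $r+1$ around $v$. By induction on word length, $t_v(w)$ and $P^+_{vw}$ can then be derived from each other in $r+1$ rounds, for every $w\in\mathcal W$. A leading letter $a^{-1}$ is handled by using a carrier in the reverse direction.

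Let $F_v\in\mathcal F$ witness (1) at such a position $v$. There are two ways in which $F_v$ could differ from $\mathrm{Fix}(v)$.

- Suppose $w\in F_v$ but $vw\ne v$. Then $P_v^+$ gives $t_v(w)$ and hence $P^+_{vw}$. So $(vw,+)\in\mathcal D$.
- Suppose $w\notin F_v$ but $vw=v$. Then $P_v^+$ gives $t_v(w)$, which equals the slot of port $j=(v,+)$ in some separator $g=(w,i)$. So the state of $j$ is known. If $f_g(f_g(j))=j$, it follows that $f_g(j)\in\mathcal D$.

For fixed $w$ and $i$, the resulting port of $\mathcal D$ determines $v$. By (9) and (10), we conclude that $\mathrm{Fix}(v)=F_v\in\mathcal F$ for most $v$.

Choose $\epsilon$ so that the expected number of failures is below $\lambda n$. Some realization then gives an action that contradicts Theorem 2. ∎

## Appendix B: Proof of Lemma 1

Choose the values of $h$ independently and uniformly. Call a state $s$ *bad* for a set $\mathcal B$ of multisets if some fiber of $h(s,\cdot)$ contains more than $q^4\max(1,|\mathcal B|/Q)$ members of $\mathcal B$. By the binomial tail bound, this has probability at most $Q2^{-q^4}$, independently for different states.

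For large $q$, the probability that $Q^2$ states are bad for $\mathcal B$ is at most

$$(K^3Q2^{-q^4})^{Q^2}\le4^{-Q^2}.$$

There are at most $2^{Q^2}$ sets $\mathcal B$. Hence we can fix $h$ so that every $\mathcal B$ has fewer than $Q^2$ bad states.

Rank the values of $\bar C$ by decreasing probability. Let $\mathcal B_j$ contain the ranks in $[2^j,2^{j+1})$, and define $J$ by $\bar C\in\mathcal B_J$. Let $\mathcal L$ be the set of states that are bad for some $\mathcal B_j$. Then $|\mathcal L|\le Q^3$ and $H(J)=O(\log q)$. Moreover,

$$H(\bar C)\ge\mathrm EJ,\qquad H(C)\le H(J)+1+\mathrm E\min(J,\log Q),$$

$$H(\bar C|s,h(s,\bar C))\le H(J)+4\log q+\mathrm E(J-\log Q)^++\Pr[s\in\mathcal L]\log Q.$$

The first inequality holds because the value of rank $i$ has probability at most $1/i$. The other two follow by counting the possible values given $J$. Substituting them into $H(C)-H(\bar C)+H(\bar C|s,h(s,\bar C))$ proves the lemma. ∎

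## Appendix C: Proof of Lemma 2

Let $\mathsf H$ and $\mathsf I$ denote entropy and mutual information divided by $m\log K$. Put $\Xi'=(\Xi,z_\Omega)$, and define the polynomials

$$H_0(u)=\mathsf H(\bar s_{T_u}|\Xi',T_u),\qquad H_1(u)=\mathsf H(s_{T_u}|\Xi,T_u).$$

Let $\mathcal R(T)$ be $T$ together with the ports that it reveals.

We use the following counting bound. Suppose that $\Theta$ determines a list of at most $2^{q^2+4}$ labels for each port, and that $\mathcal R$ is a random set of ports whose labels lie in their lists. Describing $\mathcal R$ and the list indices takes $O(mq^2)$ bits, so

$$\mathrm E|\mathcal R|/m\le\mathsf I(\Theta;N_\Omega)+O(1/q).\tag{11}$$

**The bound on $\beta$.** The derivative $H_0'(u)$ is the average normalized entropy of $\bar s_k$ given $\Xi'$ and the multisets on $T_u\setminus\{k\}$. A revealed state lies in a list of size at most $2^{q^2}$, and there are at most $K^2$ multisets. Hence $H_0'\le2(1-\kappa)+O(1/q)$. Integrating this, and applying (11) to $\mathcal R(T_u)$, gives

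$$u+(1-u)\kappa(u)-c-O(1/q)\le H_0(u)\le2u-u^2-2\beta(u)+O(1/q).\tag{12}$$

Thus $(1-u)\beta'+2\beta\le c'$, where $c'=c+O(1/q)$. It follows that $\beta(u)/(1-u)^2-8c'u$ is nonincreasing on $[0,1/2]$. In particular, $\beta(p)\le4c'$.

**Near equality.** Suppose that the second assertion is false. Take counterexamples with $\delta\to0$. The monotonicity just proved gives $\beta(u)\ge-o(1)$ uniformly on $[0,p]$. Then (12) gives $\kappa(u)\le u+o(1)$ uniformly, and hence $\int_0^p|\kappa(u)-u|\,du\to0$.

The function $H_1$ is concave with $0\le H_1'\le3$, so $\int_0^p|H_1''|/q\to0$. Pass to a subsequence along which almost every $u$ is *regular*, meaning that $\kappa(u)\to u$ and $|H_1''(u)|\le q$ eventually. By (12) and the monotonicity of $H_0$, we have $H_0(u)\to2u-u^2$ throughout $(0,p]$.

Fix a regular $u\le p/2$, and put $T=T_u$ and $\mathcal R=\mathcal R(T)$. Given $(\Xi',T,\mathcal R)$, the labels $N_{\mathcal R}$ have normalized entropy at least $\mathrm E|\mathcal R|/m-o(1)$. Given $\bar s_T$ as well, their normalized entropy is $o(1)$. Therefore

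$$\mathsf H(\bar s_T|N_{\mathcal R},\Xi',T,\mathcal R)\le H_0(u)-\mathrm E|\mathcal R|/m+o(1)\to0.\tag{13}$$

Describing $\mathcal R$ takes only $m$ bits, so $\mathsf H(\bar s_T|N_\Omega,\Xi',T)\to0$. By Shearer's inequality, this quantity is at least $u\,\mathsf H(\bar s_\Omega|N_\Omega,\Xi')$. Thus (a) holds eventually.

**Most ports have the same revealing probability.** Put $\omega=(\Xi,N_\Omega,s_\Omega)$ and

$$\mu_k(u)=\Pr[T_u\setminus\{k\}\text{ reveals }k\,|\,\omega].$$

Let $T'$ be an independent copy of $T$. Their union has density $2u-u^2$. Applying (13) to both sets gives

$$1-(1-u)^4-o(1)\le H_0(2u-u^2)\le\mathrm E|\mathcal R(T)\cup\mathcal R(T')|/m+o(1).$$

The last expectation, divided by $m$, equals $1-(1-u)^2m^{-1}\sum_k\mathrm E(1-\mu_k(u))^2$. So the mean square of $1-\mu_k(u)$ is at most $(1-u)^2+o(1)$, while its mean tends to $1-u$. Hence

$$\frac1m\sum_k\mathrm E(\mu_k(u)-u)^2\to0.\tag{14}$$

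Choose an integer $L_0$ with $(1-1/200)^{L_0}\le\epsilon/2$. Choose regular densities

$$\tau'\le\min(10^{-3},p/2,\epsilon/L_0),\qquad \tau\le\tau'/1000,$$

and couple the corresponding sets so that $T_\tau\subseteq T_{\tau'}$.

Define *weak* revealing by the threshold $2^{-q^2-2}$, and let $\mathcal R^+$ be the corresponding version of $\mathcal R$. By (11), the set $\mathcal R^+(T_{\tau'})\cup\mathcal R(T_\tau)$ has expected size at most $mH_0(\tau')+o(m)$. Its subset $\mathcal R(T_{\tau'})$ already has that expected size, up to $o(m)$.

Together with (14), this shows that all but a vanishing expected fraction of the ports are *typical*, in the following sense. Given $\omega$, and with $k$ removed from both sets:

- $T_\tau$ reveals $k$ with probability at most $2\tau$;
- $T_{\tau'}$ weakly reveals $k$ with probability at most $2\tau'$;
- both sets reveal $k$ with probability at least $\tau/2$.

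**A typical port has an influential partner.** Fix $\omega$ and a typical $k$. Let $\xi,\xi'$ be the indicator vectors of the two sets, and let $f$ indicate that a set reveals $k$. Its orthogonal expansion is

$$f(\xi')=\mathrm Ef(\xi')+\sum_jb_j(\xi_j'-\tau')+f_2(\xi'),$$

where $f_2$ contains the terms of degree at least two, and

$$b_j=\mathrm E[f(\xi')|\xi'_j=1]-\mathrm E[f(\xi')|\xi'_j=0].$$

Parseval's identity gives $\sum_jb_j^2\le3$.

Taking conditional expectation given $\xi$ maps $\xi'_j-\tau'$ to $\frac{1-\tau'}{1-\tau}(\xi_j-\tau)$. It therefore multiplies the $L^2$ norm of a degree-$d$ term by at most $(\tau/\tau')^{d/2}$. With $f_1=\sum_jb_j(\xi_j-\tau)$, we obtain

$$\tau/2\le\mathrm E[f(\xi)f(\xi')]\le4\tau\tau'+|\mathrm E[f(\xi)f_1]|+2\tau\sqrt{\tau/\tau'}.\tag{15}$$

Suppose that every $|b_j|<0.01$. Then $\mathrm Ef_1^4\le27\tau^2+3\cdot10^{-4}\tau\le4\cdot10^{-4}\tau$. Hölder's inequality gives

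$$|\mathrm E[f(\xi)f_1]|\le(2\tau)^{3/4}(4\cdot10^{-4}\tau)^{1/4}<0.24\tau.$$

The right side of (15) is then below $0.31\tau$, a contradiction.

So some $j$ has $|b_j|\ge0.01$. The set $\mathcal I'=T_{\tau'}\setminus\{j,k\}$ weakly reveals $k$ with probability at most $0.003$, and hence $b_j\ge0.01$. With probability at least $1/200$, therefore, $\mathcal I'\cup\{j\}$ reveals $k$ while $\mathcal I'$ does not weakly reveal it.

**The lists.** Let $\mathbf T$ consist of $L_0$ independent copies of $T_{\tau'}$, and let $\mathcal I$ be their union. Let $\mathcal L_{jk}$ contain each state $\sigma$ such that, for the set $\mathcal I'$ formed from some copy,

$$\Pr[s_k=\sigma|\Xi,s_{\mathcal I'},s_j]\ge2^{-q^2},\qquad \Pr[s_k=\sigma|\Xi,s_{\mathcal I'}]<2^{-q^2-2}.$$

A typical port has its state in one of its lists with probability at least $1-\epsilon/2$.

It remains to bound the sizes. An information density $\iota$, in nats, satisfies $\mathrm E\iota\ge\mathrm E[\iota-1+\exp(-\iota)]$, and the integrand is nonnegative. Thus $\Pr[\iota\ge\ln4]\le2\mathrm E\iota$. Each listed state has conditional probability at least $2^{-q^2}$. So one copy contributes at most $2^{q^2+1}I(s_k;s_j|\Xi,\mathcal I',s_{\mathcal I'})$ to $\mathrm E|\mathcal L_{jk}|$.

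These informations, summed over $j\ne k$, equal $|H_1''(\tau')|\,m\log K$. The total expected size is therefore at most $L_02^{q^2+1}q^4m$, which is eventually below $mK^\epsilon$. Thus (b) also holds eventually, contradicting the choice of counterexamples. ∎

## Appendix D: Proofs of the Converses in Propositions 2–5

It suffices to treat codes without CR. Assume that the machine does not halt, and fix $\Delta_0$. Choose parameters from Proposition 1(ii) and Corollary 1, with $\Delta=\Delta_0+10$, $b=9\sum_g\gamma_g$ and $q$ large. Then take $L$ large.

Suppose that there are codes with arbitrarily small distortions $\epsilon$ and

$$H(J_1)+H(J_2)\le n(S^\star+\Delta_0).\tag{16}$$

In each case we show that the left side is at least $n(S^\star+\Delta-6)$, a contradiction. We take $\epsilon$ small after fixing $L$.

**The effect of the tables.** If $\Theta$ determines a set of table addresses and their entries, its information about the tables is at least $L$ times the expected size of that set. The positions at which an output is correct can be specified with $n$ bits.

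Consider the decoder that observes $\tilde C$. Let $J$ be all the messages it receives and $Y_*$ its side information. Let $\Psi$ be the sequence of $B$-addresses that it outputs. In every instance, $T$ is independent of $(X,\Lambda,J)$.

For any $\Theta_0$ that is independent of $B$ and determines $Y_*$, counting gives

$$I(J;B|\Theta_0)\ge nL-2n.\tag{17}$$

In Proposition 4, the same count at Decoder 1 gives $H(J_1)\ge n\nu L-2n$. Thus in every case (16) implies $H(J)\le n(L+c_0)$, where $c_0$ does not depend on $L$.

Run this decoder again with an independent copy $T'$ of the erasures, obtaining $\Psi'$. Counting the entries of $B$ produced by both runs gives

$$L\big(n+\mathrm E\,\#\{v:\Psi_v\ne\Psi'_v\}-2\epsilon n\big)\le H(J)+2n.$$

In Propositions 3 and 4, we also count the entries of $B$ and $B'$ available in one run. Since $I(Y_*;B,B')=nL$, this gives

$$L\big(2n+\mathrm E\,\#\{v:\Lambda(\Psi_v)\ne\Lambda_v\}-2\epsilon n\big)\le nL+H(J)+n.$$

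So the expected fractions of disagreements and of wrong labels vanish as $L\to\infty$ and $\epsilon\to0$.

For Propositions 2, 3 and 5, replace $\Psi'$ by a valid output with the true labels wherever it is not already one. Call the result $\psi$. Then $T$ is independent of $(X,\Lambda,J,\psi)$. The alphabet of $\psi$ does not depend on $L$, so Fano's inequality gives

$$H(\psi|J,Y_*)\le n.\tag{18}$$

**Proposition 2.** Here $J=(J_1,J_2)$, with $J_2$ constant in the HB model. By (17) and (18),

$$H(J)\ge I(J;C,Z|\tilde C,\Lambda)+I(J;B|C,Z,\Lambda,T)\ge I(J,\psi;C,Z|\tilde C)+nL-3n.$$

The last step uses the independence of $\Lambda$ from $(C,Z,\tilde C)$. Moreover,

$$I(C,Z,J;\Lambda)\le H(J)-H(J|C,Z,\Lambda,T)\le H(J)-nL+2n\le bnq.$$

Fano's inequality at Decoder 1 gives $H(Z|J,C)\le n$. Corollary 1 with $M=M_0=J$ now yields $H(J)\ge n(S^\star+\Delta-4)$.

**Proposition 3.** Let $M=M_0=(J_1,B,B')$. Then $(C,Z,M)$ is independent of $\Lambda$, so

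$$H(Z|M,C)=H(Z|M,C,\Lambda)\le H(Z|J_1,Y_1)\le n.$$

By (17) and (18),

$$H(J)\ge I(J;B|Y_*,B')+I(J;C,Z|Y_*,B,B')\ge nL+I(M,\psi;C,Z|\tilde C)-3n.$$

Corollary 1 yields $H(J)\ge n(S^\star+\Delta-4)$.

**Proposition 4.** Here $J=J_2$. Since $H(J_2)\ge nL-2n$, inequality (16) gives $H(J_1)\le n(\nu L+c_1)$, where $c_1$ does not depend on $L$.

Run Decoder 1 again with an independent copy $\Lambda'$ of the labels and the corresponding side information. Let $V$ be the companions that it outputs. The variables $(J_1,C,\Lambda,\Lambda',B',T)$ determine both this run and the original run of Decoder 2. Apart from $J_1$, they are jointly independent of $B$. Counting entries of $B$ gives

$$L\big(\nu n+\mathrm E\,\#\{v:\Psi_v\notin\Phi(C_v,V_v)\}-(\nu+1)\epsilon n\big)\le H(J_1)+2n.$$

We can therefore correct $\Psi'$ at a vanishing fraction of positions to obtain records $\varphi\in\Phi(C,V)$ with the true labels. As in (18), $H(\varphi|J_2,Y_*)\le n$.

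Put $W=(B,B',\Lambda')$ and $G=(C,W)$. Then $G$ determines $V$ and is independent of $\Lambda$. Also, $T$ is independent of $(G,\varphi)$, and $I(W;C|\tilde C)=0$. By (17),

$$\begin{aligned}H(J_2)&\ge I(J_2;B|Y_*,B',\Lambda')+H(J_2|\tilde C,\Lambda,W)\\&\ge nL-3n+H(\varphi|\tilde C,\Lambda,W)\\&\ge nL-3n+I(\varphi;G|W,\tilde C).\end{aligned}$$

Inequality (3) and the bound $H(J_1)\ge n\nu L-2n$ yield $H(J_1)+H(J_2)\ge n(S^\star+\Delta-5)$.

**Proposition 5.** Here $J=J_1$, and $J_2$ is a function of $(J_1,\tilde C)$. Since $\psi$ determines $\Lambda$, relations (17) and (18) give

$$\begin{aligned}H(J_1)&\ge I(J_1;C,Z|\tilde C)+I(J_1;\Lambda|C,Z,T)+I(J_1;B|C,Z,T,\Lambda)\\&\ge I(J_2,\psi;C,Z|\tilde C)+n(R_\Lambda+L-4).\end{aligned}$$

With (16), this implies $H(J_2)\le bnq$. Fano's inequality at Decoder 2 gives $H(Z|J_2,C)\le n$, and hence $H(J_2)\ge n(R_Z-1)$. Corollary 1 with $M=M_1=J_2$ yields $H(J_1)+H(J_2)\ge n(S^\star+\Delta-6)$. ∎
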